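\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spara}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{Tight query bounds for near-optimal local correlation clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Garc\'ia-Soriano and Kutzkov showed that $O(1/\eps)$ similarity queries per vertex suffice to find a correlation clustering of expected cost $3\cdot\OPT+\eps n^2$. We show that the same number of queries achieves $(1+\sqrt\eps)\,\OPT+\eps n^2$, and we determine the whole trade-off. For $\eps\le\delta\le1$, finding a clustering of cost $(1+\delta)\OPT+\eps n^2$ takes $\Theta(\min\{n^2,\,n/\eps+n/\delta^2\})$ adaptive queries and $\Theta(\min\{n^2,\,n/(\eps\delta)\})$ non-adaptive ones.

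The adaptive bound can be met locally. After $\widetilde O(1/(\eps\delta)^2)$ preprocessing queries, the cluster of any vertex is found in time $O(1/\eps+1/\delta^2)$. The cost per vertex is optimal, and for small fixed $\delta$ so is the number of preprocessing queries, up to logarithmic factors. If the preprocessing must run in polynomial time, the factor $3$ still drops to $1.387$.
\end{abstract}

\section{Introduction}
An instance of \emph{correlation clustering}~\cite{BBC} marks every pair of $n$ vertices as positive or negative. A partition pays one unit for each positive pair it separates and for each negative pair it keeps together. We want to pay as little as possible, with no restriction on the number of parts. Reading the input takes $\Theta(n^2)$ similarity evaluations, so it is natural to ask how good a partition can be found from far fewer.

Bonchi, Garc\'ia-Soriano and Kutzkov~\cite{BGK} gave two answers. With $O(1/\eps)$ queries per vertex they reach expected cost $3\cdot\OPT+\eps n^2$, and with $\poly(1/\eps)$ queries per vertex they reach $\OPT+\eps n^2$. In this paper we find the best guarantee available for every query budget. In particular, the factor $3$ turns out not to be needed at the smaller budget.

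\subsection{The model}
The input $G$ has vertex set $V=[n]$. A query to a pair $e=uv$ returns $A_e=1$ if $e$ is positive and $A_e=0$ otherwise. Neighbours and degrees refer to the set $E$ of positive pairs. We identify a clustering $\sigma$ with the set of pairs that it keeps together, so that $\cost(\sigma)=\sum_e|A_e-\sigma_e|$. The minimum cost is $\OPT$, and a \emph{$(c,\eps)$-approximation} is a clustering of cost at most $c\cdot\OPT+\eps n^2$.

An \emph{explicit} algorithm outputs a whole clustering. A \emph{local} algorithm, as defined in~\cite{BGK}, receives one vertex and returns its cluster label. All calls share a random string, and the labels they would return must form a good clustering. Work that does not depend on the input vertex may be done once, as \emph{preprocessing}. Unless we speak of expected cost, algorithms must succeed with probability $2/3$.

\subsection{Contributions and implications}
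Our main message is that $q$ adaptive queries per vertex buy a clustering of cost
\[
\bigl(1+O(1/\sqrt q)\bigr)\,\OPT+O(n^2/q),
\]
and that neither error term can be improved. This has several consequences.
\begin{itemize}
\item \textbf{Near-optimal clustering from $O(n/\eps)$ queries.} At this budget the best ratio known was $3$. The right answer is $1+\Theta(\sqrt\eps)$.
\item \textbf{Efficient algorithms.} Any offline approximation algorithm can be made local at an arbitrarily small loss in its ratio. This gives an expected $(1.387,\eps)$-approximation in time $O(n/\eps)+\poly(1/\eps)$.
\item \textbf{Additive approximation.} The local time $\poly(1/\eps)$ of~\cite{BGK} becomes $\Theta(1/\eps^2)$.
\item \textbf{Adaptivity helps.} It is useless for constant ratios~\cite{GKBT}. At ratio $1+\sqrt\eps$, however, non-adaptive algorithms need $\Theta(n/\eps^{3/2})$ queries.
\item \textbf{The price of preprocessing.} Counting preprocessing, \cite{BGK} leaves the local query complexity between $\Omega(1/\eps)$ and $O(1/\eps^2)$. For fixed ratios close enough to $1$ it is $\widetilde\Theta(1/\eps^2)$.
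\end{itemize}

\section{Background and related work}
\spara{Correlation clustering.}
The problem is APX-hard~\cite{CGW}. The pivot algorithm of Ailon, Charikar and Newman~\cite{ACN} has expected ratio $3$. The best polynomial-time ratio, $1.3865+o(1)$, is due to Garc\'ia-Soriano and Schohn~\cite{GS}. Ratios below $2$ can be reached in sublinear time~\cite{Cao}, but with adjacency lists, which are much stronger than pair queries.

\spara{Query-efficient clustering.}
The truncated pivot algorithm of~\cite{BGK} finds a clustering of expected cost $3\cdot\OPT+O(n^2/q)$ with $nq$ queries. It was revisited in~\cite{BCPV,GKBT}, where the matching lower bound on the additive term is proved for adaptive algorithms. Bressan et al.~\cite{BCPV} obtain a $(1,\eps)$-approximation from $O(n/\eps^2)$ random pairs in exponential time. Garg, He and Papakonstantinou~\cite{GHP} show that this is optimal when $\eps=\omega(\sqrt{\log n/n})$. Between these two regimes, uniform sampling with relative VC bounds gives $\widetilde O(n/(\eps\delta))$ queries for ratio $1+\delta$. We know of no better earlier bound.

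\spara{Active learning.}
Ailon, Begleiter and Ezra~\cite{ABE} use active learning for clustering with a bounded number of clusters. Hanneke~\cite{Han} proves a general bound for agnostic active learning whose two terms correspond, up to logarithms, to our $n/\delta^2$ and $n/\eps$. As we understand it, his predictor need not belong to the hypothesis class. Here the output must be a partition, and moving to the nearest partition only guarantees ratio $3$.

\spara{Sampling dense instances.}
Greedy placement of vertices against a labelled sample goes back to~\cite{GGR,MS,Yar}. Three recent papers~\cite{BW,BK,He} show that $O(1/\eps^2)$ random vertices determine the Max-Cut value up to $\eps n^2$, and~\cite{BK} extends this to Max-$r$-Cut with $O(\eps^{-2}\log r)$ vertices. Lemma~\ref{lem:unif} is a relative-error counterpart of their sampling bounds, with more logarithms. For clusterability there is a tester with $O(1/\eps^2)$ queries~\cite{DGHW} and an additive estimator with $\widetilde O(1/\eps^7)$ queries~\cite{AA}.

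\section{Statement of results}
Below, $\eps_0,\delta_0>0$ and $n_0$ are absolute constants, and $\widetilde O$ hides powers of $\log(1/\eps)$. We begin with explicit clustering.

\begin{theorem}\label{thm:explicit}
Let $n\ge n_0$, $0<\eps\le\eps_0$ and $\delta\ge0$, and put $\rho=\min\{1,\delta+\eps\}$. The query complexity of finding a $(1+\delta,\eps)$-approximation is
\[
\Theta\Bigl(\min\Bigl\{n^2,\ \frac n\eps+\frac n{\rho^2}\Bigr\}\Bigr)\ \text{ adaptively,}\qquad
\Theta\Bigl(\min\Bigl\{n^2,\ \frac n{\eps\rho}\Bigr\}\Bigr)\ \text{ non-adaptively.}
\]
\end{theorem}

Since $\OPT\le n^2/2$, a $(1+\rho/2,\eps/2)$-approximation is also a $(1+\delta,\eps)$-approximation. For upper bounds we therefore assume $\eps\le\delta\le1$. Theorem~\ref{thm:explicit} counts queries only. The next result is local and also bounds the running time.

\begin{theorem}\label{thm:local}
Let $0<\eps\le\delta\le1$. For some $s=\widetilde O(1/(\eps\delta))$ there is a local algorithm that uses $O(1/\eps+1/\delta^2)$ time and queries per vertex, after preprocessing that makes $O(s^2)$ non-adaptive queries, with either of the following guarantees.
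\begin{enumerate}
\item[(a)] It finds a $(1+\delta,\eps)$-approximation, and the preprocessing takes time $2^{O(s)}$.
\item[(b)] It finds an expected $((1+\delta)\alpha,\eps)$-approximation. The preprocessing takes time $O(s^2)$, plus one call to any $\alpha$-approximation algorithm on a graph with $s$ vertices.
\end{enumerate}
\end{theorem}

For every fixed $\gamma>0$, \cite{GS} gives a deterministic polynomial-time $(1.3865+\gamma)$-approximation. Using it in part (b), and taking $\delta=\eps$ in part (a), we obtain the following.

\begin{corollary}
An expected $(1.387,\eps)$-approximation can be found in time $O(n/\eps)+\poly(1/\eps)$. A $(1,\eps)$-approximation can be found in time $O(n/\eps^2)+2^{\widetilde O(1/\eps^2)}$.
\end{corollary}

Preprocessing time $\poly(1/\eps)$ for every fixed $\delta$ would give a randomized approximation scheme for an APX-hard problem, on setting $\eps=\delta/n^2$. For queries we have unconditional lower bounds.

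\begin{theorem}\label{thm:locallb}
Let $0<\eps\le\eps_0$ and $\eps\le\delta\le1$. Consider a local $(1+\delta,\eps)$-approximation algorithm whose query bounds do not depend on $n$.
\begin{enumerate}
\item[(a)] It makes $\Omega(1/\eps+1/\delta^2)$ queries per vertex, however large its preprocessing is.
\item[(b)] If $\delta\le\delta_0$, the preprocessing and a single call together make $\Omega(1/\eps^2)$ queries.
\end{enumerate}
\end{theorem}

\spara{Techniques and roadmap.}
The local algorithm (Section~\ref{sec:local}) clusters a small sample and then gradually replaces it by fresh, greedily placed vertices. A vertex is placed in two rounds. The first spends $O(1/\eps)$ queries to shortlist clusters, and the second spends $O(1/\delta^2)$ queries inside the shortlist. This is why the two terms add instead of multiplying.

When $n$ is too small to pay for the preprocessing we argue differently (Section~\ref{sec:explicit}). We pass to a random input by the minimax theorem, as in~\cite{BDKP}, and analyze posterior sampling by the information-theoretic method of Russo and Van Roy~\cite{RV}; see~\cite{BS} for first-order versions. The new step is to construct a near-optimal clustering whose entropy, weighted by cluster size, is $O(n)$ rather than $O(n\log(1/\eps))$.

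The lower bounds are in Section~\ref{sec:lb}. Section~\ref{sec:ext} treats cost estimation and non-binary similarities.

\section{Local $(1+\delta,\eps)$-approximations}\label{sec:local}
Write $A(u,v)=A_{uv}$ and set $A(v,v)=1$. With $C$ a large constant, let
\[
\lambda=\frac\delta{40},\quad \eta=\frac\eps{16},\quad r=\Bigl\lceil\frac3\eta\Bigr\rceil,\quad k=\Bigl\lceil\frac{256^2}{\lambda^2}\Bigr\rceil,\quad s=\Bigl\lceil\frac{C}{\lambda\eta}\ln^4\frac1{\lambda\eta}\Bigr\rceil .
\]
A \emph{labelled vertex} is a pair $(v,c)$ with $v\in V$ and $c\in\{0,\dots,s\}$. Label $0$ means that $v$ is a singleton. The loss of two labelled vertices is
\[
L\bigl((u,b),(v,c)\bigr)=\bigl|A(u,v)-\one[b=c\ne0]\bigr|.
\]
For probability measures $w,w'$ on labelled vertices, $\ip w{w'}$ is the expected loss of independent draws from $w$ and $w'$. This form is symmetric and bilinear. Write $[z]$ for the point mass at $z$, and put
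\[
\ell_w(v,c)=\ip{[(v,c)]}{w},\qquad \varphi_w(v)=\min_c\ell_w(v,c).
\]
In the pseudocode, $\mu_c$ is the mass that $w$ gives to label $c$.

\medskip\noindent\textsc{Preprocess}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $x_1,\dots,x_s,y_1,\dots,y_s\in V$ uniformly and independently. Query all pairs among them.
\item Let $G_X$ be the graph on $[s]$ with adjacency $A(x_i,x_j)$. Compute a clustering $\sigma:[s]\to[s]$ of $G_X$. Let $w_0=\nu=\frac1s\sum_i[(x_i,\sigma(i))]$.
\item For $t=1,\dots,s$, let $z_t=(y_t,\textsc{Assign}(y_t,w_{t-1}))$ and $w_t=w_{t-1}+([z_t]-\nu)/s$.
\end{enumerate}
\noindent\textsc{LocalCluster}$(v)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $t\in[s]$ uniformly and return $\textsc{Assign}(v,w_{t-1})$. Replace $0$ by a label private to $v$.
\end{enumerate}
\noindent\textsc{Assign}$(v,w)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $r$ samples $(u,b)$ from $w$. Let $\hat a_c$ be the average of $A(v,u)\one[b=c]$ over them.
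\item Let $K=\{c\ge1:\hat a_c\ge\mu_c/4>0\}$ and $M=\sum_{c\in K}\mu_c$.
\item For each $c\in K$, draw $\lceil k\mu_c/M\rceil$ samples $(u,c)$ from $w$ conditioned on label $c$. Let $\hat g_c$ be $\mu_c$ times the average of $2A(v,u)-1$ over them.
\item Set $\hat g_0=0$ and return a label $\hat c\in K\cup\{0\}$ that maximizes $\hat g_c$.
\end{enumerate}

Each vertex uses its own part of the shared random string. The analysis needs these parts only to be pairwise independent, so a short seed suffices.

Since $|K|\le r$, a call makes at most $2r+k=O(1/\eps+1/\delta^2)$ queries. Its time is of the same order. To see this, store for each label the indices $i$ with that label, the list of the $z_t$ with that label, and the length of this list at each time $t$. This takes $O(s^2)$ time and lets us draw each sample in constant time.

\begin{proposition}\label{prop:ext}
However $\sigma$ is computed from $G_X$, the clustering defined by \textsc{LocalCluster} has expected cost at most $(1+\delta)\frac{n^2}{s^2}\,\E\cost_{G_X}(\sigma)+\eps n^2$.
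\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
An optimal clustering of $G$ induces a clustering of $G_X$ of expected cost $\binom s2\cdot2\,\OPT/n^2\le(s^2/n^2)\OPT$. Part (b) follows. For (a), compute an optimal $\sigma$ by dynamic programming over subsets, and use parameters $\delta/3$ and $\eps/3$. Then apply Markov's inequality to the non-negative variable $\cost-\OPT$.
\end{proof}

\subsection{Placing one vertex}
\begin{lemma}\label{lem:assign}
For all $v$ and $w$, the label $\hat c=\textsc{Assign}(v,w)$ satisfies $\E\,\ell_w(v,\hat c)\le(1+\lambda)\varphi_w(v)+\eta$.
\end{lemma}
\begin{proof}
Let $d$ be the $w$-mass of the neighbours of $v$, and $a_c$ the mass of those with label $c\geq1$. Put $g_c=2a_c-\mu_c$ and $g_0=0$, so that $\ell_w(v,c)=d-g_c$. Let $c^*$ maximize $g_c$, preferring $0$ in a tie. Write $a^*,\mu^*$ for $a_{c^*},\mu_{c^*}$, both read as zero if $c^*=0$. Then $\varphi_w(v)=(d-a^*)+(\mu^*-a^*)$, and
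\[
\ell_w(v,\hat c)-\varphi_w(v)\le a^*\,\one[c^*\notin K]+R,\qquad\text{where } R=\max_{c\in K\cup\{0\}}g_c-g_{\hat c}.
\]
If $c^*\ne0$ then $a^*>\mu^*/2$, so $c^*\notin K$ forces $\hat a_{c^*}<a^*/2$. By the Chernoff bound, the first term has expectation at most $a^*e^{-ra^*/8}\le3/r\le\eta$.

Let $\beta=M-a^*\one[c^*\in K]$. Then $\beta\le4\sum_{c\ne c^*}\hat a_c+(\mu^*-a^*)$, so $\E\beta\le4\varphi_w(v)$. Since $256/\sqrt k\le\lambda$, it remains to show that $\E[R\mid K]\le64\beta/\sqrt k$.

Suppose first that $\beta\ge M/4$. Each $\hat g_c$ is unbiased and has variance at most $\mu_cM/k$. As $R\le\sqrt2\,\|\hat g-g\|_2$, we get $\E[R\mid K]\le\sqrt2M/\sqrt k\le6\beta/\sqrt k$.

Now suppose that $\beta<M/4$. Then $c^*\in K$ and $a^*>3M/4$, so $g_{c^*}>M/2$. Every other estimate is at most $\beta<M/4$. Non-neighbours form a fraction at most $\beta/\mu^*$ of label $c^*$, so $\Var\hat g_{c^*}\le4\beta M/k$. By Chebyshev's inequality, $\hat c\ne c^*$ with probability at most $64\beta/(Mk)$. Finally $R\le M$, so $\E[R\mid K]\le64\beta/k$.
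\end{proof}

\subsection{Analysis of the local algorithm}
We first need to know that a new vertex can be placed almost as cheaply as the sampled ones, even though $\sigma$ was fitted to the sample. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:unif}
Let $w$ range over the probability measures on $\{x_1,\dots,x_s,y_1,\dots,y_s\}\times\{0,\dots,s\}$, and let $v\in V$ be uniform. Then
\[
\E\sup_w\Bigl[\E_v\varphi_w(v)-\frac{1+\lambda}s\sum_{i=1}^s\varphi_w(x_i)\Bigr]\le\eta .
\]
\end{lemma}

Let $\pi_t$ be the law of $(v,\textsc{Assign}(v,w_{t-1}))$ for uniform $v$, with $w_{t-1}$ held fixed. It is the conditional law of $z_t$ given $X=(x_i)$, $\sigma$ and $z_1,\dots,z_{t-1}$. Put
\[
\bar w_t=\Bigl(1-\frac ts\Bigr)\nu+\frac1s\sum_{j\le t}\pi_j .
\]
For uniform $v$, \textsc{LocalCluster} produces a labelled vertex with law $\bar w_s$. We write $a\preceq b$ for $a\le(1+\lambda)b+\eta$.

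\begin{lemma}\label{lem:mart}
Let $\pi$ be any of $\nu,\pi_1,\dots,\pi_s$. For every $t$ we have $\E\ip\pi{w_t}\preceq\E\ip\pi{\bar w_t}$ and $\E\ip\pi{\bar w_t}\preceq\E\ip\pi{w_t}$.
\end{lemma}
\begin{proof}
Condition on $X$ and $\sigma$, and fix $(v,c)$. Let $S_c=\sum_{j\le t}L((v,c),z_j)$, and let $P_c=\sum_{j\le t}\ell_{\pi_j}(v,c)$ be the sum of the conditional means. The terms lie in $[0,1]$, so $\E\exp(\theta S_c-(e^\theta-1)P_c)\le1$ for every real $\theta$.

Take $\theta=\ln(1+\lambda)$ and $\theta=-\lambda$. Both $\ln(1+\lambda)$ and $1-e^{-\lambda}$ are at least $\kappa=\lambda/(1+\lambda)$, so
\[
\E e^{\kappa(S_c-(1+\lambda)P_c)}\le1\qquad\text{and}\qquad\E e^{\kappa(P_c-(1+\lambda)S_c)}\le1 .
\]
Sum over the $s+1$ labels and use Jensen's inequality. The contribution of $\nu$ to $w_t$ and $\bar w_t$ is the same and is non-negative, so
\[
\E\max_c\bigl[\ell_{w_t}(v,c)-(1+\lambda)\ell_{\bar w_t}(v,c)\bigr]\le\frac{\ln(s+1)}{\kappa s}\le\eta,
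\]
and the same holds with $w_t$ and $\bar w_t$ exchanged. The marginal of $\pi$ on $V$ is determined by $X$, so we may average over $v$ with respect to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $F_t=\E\ip{\bar w_t}{\bar w_t}$ and $\Phi_t=\E\,\E_v\varphi_{w_t}(v)$. The three lemmas give, for $t<s$,
\begin{align}
\E\ip{\pi_{t+1}}{\bar w_t}&\preceq\E\ip{\pi_{t+1}}{w_t}\preceq\Phi_t,\label{eq:1}\\
\Phi_t&\preceq\E\ip\nu{w_t}\preceq\E\ip\nu{\bar w_t},\label{eq:2}\\
\Phi_t&\le\E\ip{\pi_j}{w_t}\preceq\E\ip{\pi_j}{\bar w_t}\qquad(j\le t).\label{eq:3}
\end{align}
In~\eqref{eq:2} we used $\varphi_w(x_i)\le\ell_w(x_i,\sigma(i))$. In~\eqref{eq:3} we used that $\pi_j$ has uniform marginal on $V$.

Averaging~\eqref{eq:2} and~\eqref{eq:3} with the weights of $\bar w_t$ gives $\Phi_t\le2F_t+3\eta$. Then~\eqref{eq:1} and~\eqref{eq:2} give
\[
\E\ip{\pi_{t+1}-\nu}{\bar w_t}\le5\lambda\Phi_t+6\eta\le10\lambda F_t+7\eta .
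\]
Since $\bar w_{t+1}=\bar w_t+(\pi_{t+1}-\nu)/s$, bilinearity yields
\[
F_{t+1}\le F_t+\frac2s(10\lambda F_t+7\eta)+\frac2{s^2}\le\Bigl(1+\frac{20\lambda}s\Bigr)F_t+\frac{16\eta}s .
\]
Hence $F_s\le e^{20\lambda}(F_0+16\eta)\le(1+\delta)(F_0+\eps)$. Now $F_0=2\,\E\cost_{G_X}(\sigma)/s^2$. Given the preprocessing, distinct vertices are labelled independently, so the expected cost of the output is at most $n^2F_s/2$.
\end{proof}

\section{Explicit clustering for every $n$}\label{sec:explicit}
Theorem~\ref{thm:local} gives the adaptive upper bound of Theorem~\ref{thm:explicit} once $n$ is polynomially large in $1/\eps$. To cover all $n$, we show that any rough solution can be refined.

\begin{proposition}\label{prop:refine}
Let $q\le n$ be a positive multiple of $22$, let $h$ be a clustering, and let $D\ge n^2/q$. There is a randomized algorithm with at most $2nq$ queries that, on every graph with $\cost(h)\le D$, returns a clustering of expected cost $\OPT+O(n^2/q+D/\sqrt q)$.
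\end{proposition}

\begin{proof}[Proof of the adaptive upper bound in Theorem~\ref{thm:explicit}]
Let $q$ be a large multiple of $22\lceil1/\eps+1/\delta^2\rceil$. If $q>n$, read the whole graph. Otherwise use the pivot algorithm of~\cite{BGK} to find $h$ with $\E\cost(h)\le3\cdot\OPT+O(n^2/q)$.

Query $q$ random pairs, let $\xi$ count those on which $h$ errs, and put $D=2\binom n2\xi/q+20n^2/q$. The event $D<\cost(h)$ requires $\E[\xi\mid h]\ge40$ and $\xi<\E[\xi\mid h]/2$, so it has probability at most $e^{-5}$. Also $\E D=O(\OPT+n^2/q)$. Apply Proposition~\ref{prop:refine}, and then Markov's inequality to $\cost-\OPT$ on the event $D\ge\cost(h)$.
\end{proof}

We turn to the proposition. There are finitely many graphs and finitely many decision trees of depth $2nq$. By the minimax theorem, we may assume that $G$ is drawn from a known distribution supported on graphs with $\cost(h)\le D$, and bound the average excess cost.

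Fix an optimal clustering $\sigma^*$ for each $G$, and let $C(v)$ be the cluster of $v$ in it. Splitting a cluster cannot help. So for every cluster $C$ and every $U\subseteq C$,
\begin{equation}\label{eq:half}
\text{at least half of the pairs between $U$ and $C\setminus U$ are positive.}
\end{equation}

\subsection{A near-optimal clustering of small entropy}
In the first phase, each vertex $v$ is queried against $q$ independent uniform vertices, arranged in $22$ blocks of equal length. A draw is a \emph{hit} if it is a neighbour of $v$ (other than $v$ itself). In each block, $v$ \emph{points} to the first hit that lies in $C(v)$, if there is one. Let $\tau$ be the clustering into connected components of the pointers. It refines $\sigma^*$. The algorithm sees the hits, but not the pointers.

\begin{lemma}\label{lem:tau}
$\E\cost(\tau)\le\E\,\OPT+O(n^2/q)$.
\end{lemma}
\begin{proof}
Fix $G$ and a cluster $C$ of size $m\ge2$. It suffices to show that $\tau$ separates $O(mn/q)$ pairs of $C$ in expectation. By~\eqref{eq:half}, each $v\in C$ has $\deg_C(v)\ge(m-1)/2\ge m/4$ neighbours in $C$. So a block gives no pointer with probability at most $f=e^{-mq/(88n)}$. If $f>1/8$, then $m=O(n/q)$ and we are done.

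Otherwise take $U\subseteq C$ of size $u$, where $fm\le u\le m/2$. Let $p$ be the average of $\deg_U(v)/\deg_C(v)$ over $v\in U$. By~\eqref{eq:half}, $p\le2u/m$ and $1-p\ge(m-u)/(2m)\ge1/4$. Pointers are independent, and each one that exists goes to a uniform neighbour in $C$. By the AM--GM inequality, no pointer leaves $U$ with probability at most $(f+p)^{22u}$. Hence some union of components has size $u$ with probability at most
\[
\binom mu\Bigl(\frac{3u}m\Bigr)^u\Bigl(\frac78\Bigr)^{21u}\le\bigl(3e\,(7/8)^{21}\bigr)^u\le2^{-u}.
\]
Let $Y$ be the largest size, at most $m/2$, of a union of components in $C$. Then $\E Y\le fm+2=O(n/q)$. If some component has more than $m/2$ vertices, at most $mY$ pairs are separated. If none does, then $Y\ge m/4$ and at most $2mY$ pairs are separated.
\end{proof}

Put $d=D/n$. The \emph{level} of $v$ is the least $k\ge0$ with $|C(v)|\ge d/2^k$. Let $\tau_k$ consist of the pairs of $\tau$ at level $k$. Then $|\tau_k|\le D/2^k$ for $k\ge1$.

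Let $R_{v,b}$ be the rank of the $b$th pointer of $v$ among the hits of block $b$, or $0$ if there is no pointer. Let $Z_k$ record the set of vertices of level $k$ together with their ranks. The first phase and $Z_k$ determine $\tau_k$.

\begin{lemma}\label{lem:entropy}
$\sum_{k\ge0}H(Z_k)/(k+1)=O(n)$.
\end{lemma}
\begin{proof}
Fix $G$. Let $v$ have level $k$, and let $\out(v)$ count its neighbours outside $C(v)$. If $C(v)=\{v\}$, its ranks are zero. Otherwise $R_{v,b}$ is dominated by a geometric variable of mean $\deg(v)/\deg_{C(v)}(v)\le1+2^{k+2}\out(v)/d$. In both cases, concavity gives
\[
\E[\ln(R_{v,b}+2)\mid G]\le k+2+2\out(v)/d .
\]
Entropy is at most the cross-entropy with any fixed distribution. Take the product distribution under which each vertex is recorded with probability $2^{-k-1}$ and each rank equals $R$ with probability $1/((R+1)(R+2))$. This gives
\[
H(Z_k)\le n2^{-k}+O(1)\cdot\E\sum_{v\text{ of level }k}\bigl(k+1+\out(v)/d\bigr).
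\]
Divide by $k+1$ and sum over $k$, using $\sum_v\out(v)\le2\,\OPT\le2nd$.
\end{proof}

\subsection{The adaptive phase}
Let $F_e=|A_e-h_e|$. Given the history $\mathcal H$ of all draws and answers so far, let $a_e=\Pr[F_e=1\mid\mathcal H]$. Note that $\sum_ea_e\le D$. In each round, query a random pair, choosing $e$ with probability
\[
p_e\ge\frac1{n^2}+\frac{a_e}{2D}.
\]
Stop after $t$ rounds, where $t$ is uniform in $\{0,\dots,nq-1\}$. Output a clustering $\tau'$ drawn from the conditional law of $\tau$ given $\mathcal H$.

The next lemma relates the error of such a draw to information.

\begin{lemma}\label{lem:cov}
Let $F,X\in\{0,1\}$ have means $a,x$ and mutual information $I$. For every $M\ge e^2$,
\[
|\Cov(F,X)|\le\sqrt{2MaxI}+2I/\ln M .
\]
\end{lemma}
\begin{proof}
Assume $a,x>0$ and let $b=\Pr[F=1\mid X=1]$. Then $|\Cov(F,X)|=x|b-a|$ and $I\ge x\kl(b,a)$, where $\kl$ is the binary relative entropy. If $b\le Ma$, use $\kl(b,a)\ge(b-a)^2/(2\max\{a,b\})$. Otherwise use $\kl(b,a)\ge b\ln(b/a)-b\ge\frac b2\ln M$.
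\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Let $I_{e,k}$ be the mutual information of $A_e$ and $Z_k$ under their conditional law given $\mathcal H$, and let $J_e=\sum_kI_{e,k}/(k+1)$. By the chain rule, the sum of $\E\sum_ep_eI_{e,k}$ over $nq$ rounds is at most $H(Z_k)$. By Lemma~\ref{lem:entropy}, at the random stopping time we have $\E\sum_ep_eJ_e=O(1/q)$. Therefore
\begin{equation}\label{eq:info}
\E\sum_eJ_e=O(n^2/q),\qquad\E\sum_ea_eJ_e=O(D/q).
\end{equation}

Put $X_{e,k}=\one[e\in\tau_k]$ for $k\ge1$, and $X_{e,0}=\one[e\in\tau_0\triangle h]$. Let $x_{e,k}=\E[X_{e,k}\mid\mathcal H]$. Then
\begin{equation}\label{eq:mass}
\E\sum_ex_{e,k}=O(D/2^k).
\end{equation}
For $k\geq1$ we saw this above. For $k=0$ it follows from $|\tau_0\triangle h|\le\cost(\tau)+\cost(h)+D$ and Lemma~\ref{lem:tau}.

Given $\mathcal H$, the output $\tau'$ is independent of $G$ and has the law of $\tau$. Since $|A_e-\tau_e|=A_e+\tau_e-2A_e\tau_e$,
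\[
\E[\cost(\tau')-\cost(\tau)\mid\mathcal H]=2\sum_e\Cov(A_e,\tau_e\mid\mathcal H)\le2\sum_{e,k}|\Cov(F_e,X_{e,k}\mid\mathcal H)| .
\]
Given $\mathcal H$, the variable $X_{e,k}$ is a function of $Z_k$, so its mutual information with $F_e$ is at most $I_{e,k}$. Apply Lemma~\ref{lem:cov} with $M_k=\exp(2+k/2)$, and then the Cauchy--Schwarz inequality:
\[
\sum_{e,k}|\Cov(F_e,X_{e,k}\mid\mathcal H)|\le4\sum_eJ_e+\sum_k\sqrt{2M_k(k+1)}\Bigl(\sum_ex_{e,k}\Bigr)^{1/2}\Bigl(\sum_ea_eJ_e\Bigr)^{1/2}.
\]
Take expectations and use Cauchy--Schwarz again. By~\eqref{eq:info} and~\eqref{eq:mass}, the result is at most
\[
O(n^2/q)+O(D/\sqrt q)\sum_k\sqrt{k+1}\,\bigl(\exp(1/4)/\sqrt2\bigr)^k .
\]
The series converges, and Lemma~\ref{lem:tau} completes the proof.
\end{proof}

\subsection{Non-adaptive queries}
The non-adaptive upper bound rests on the known fact that approximating all cuts approximates all clustering costs (see, e.g.,~\cite{BCMT}). Query $nq$ uniform pairs, and let $\widehat{\cut}(U)$ be the resulting unbiased estimate of the number $\cut(U)$ of positive pairs leaving $U$. By Bernstein's inequality and a union bound, with probability $2/3$ all $2^n$ sets satisfy
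\[
|\widehat{\cut}(U)-\cut(U)|\le\lambda\cut(U)+O\bigl(n^2/(\lambda q)\bigr).
\]
Let $U$ contain each cluster of $\sigma$ independently with probability $1/2$. Then $2\,\E_U\cut(U)$ counts the positive pairs that $\sigma$ separates, and $\cost(\sigma)=4\,\E_U\cut(U)+|\sigma|-|E|$. So we know every cost, up to a common shift, with error $2\lambda\cost(\sigma)+O(n^2/(\lambda q))$. Take $\lambda=\delta/6$ and $q=O(1/(\eps\delta))$, and return the clustering of least estimated cost.

\section{Lower bounds}\label{sec:lb}
\subsection{Explicit clustering}
The first bound holds already when $\OPT=0$, so it does not depend on the approximation ratio.

\begin{lemma}\label{lem:cliques}
For every $c\geq1$, finding a $(c,\eps)$-approximation takes $\Omega(\min\{n^2,n/\eps\})$ queries, with a constant that does not depend on $c$.
\end{lemma}
\begin{proof}
Let $K=\lfloor\min\{n/80,\,1/(1280\eps)\}\rfloor$, which we may assume is at least $200$. Give each vertex an independent uniform colour in $[K]$, and make a pair positive when its colours agree. Suppose that an algorithm with $Q\le nK/200$ queries finds a clustering of cost at most $\eps n^2$ with probability $2/3$. Extend it by querying each vertex against a random member of its output cluster. Call a query a \emph{merge} if it is positive and its ends were not yet connected by positive answers.

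Let $C(v)$ be the colour class of $v$ and $C'(v)$ its output cluster. On success, $\sum_v|C(v)\triangle C'(v)|\le2\eps n^2$. So at least $3n/4$ vertices have both $|C(v)|\ge n/(8K)\ge10$ and $|C(v)\triangle C'(v)|\le n/(80K)$. Each of them finds a neighbour other than itself with probability at least $8/11$. The number of merges is at least half the number of vertices that do, so its expectation exceeds $n/6$.

Now fix the coins, and let $p=\lceil n/12\rceil$. The positions of the first $p$ merges determine the run up to the last of them, because any other query is positive exactly when its ends are already connected. They therefore determine a forest with $p$ edges, all of which are positive with probability $K^{-p}$. So $p$ merges occur with probability at most $\binom{Q+n}pK^{-p}\le3^{-p}$. The expected number of merges is then at most $n/12+n3^{-p}<n/6$, a contradiction.
\end{proof}

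We will use the following estimate twice.

\begin{lemma}\label{lem:noise}
Let $\xi_e$ be independent centred variables indexed by the pairs of an $m$-set, each ranging in an interval of length $2$. Then $\E\max_\sigma|\sum_{e\in\sigma}\xi_e|\le m^{3/2}$, where $\sigma$ ranges over all clusterings.
\end{lemma}
\begin{proof}
Give each cluster a random sign, and let $\chi_v$ be the sign of the cluster of $v$. Then $\sigma_{uv}=\E\chi_u\chi_v$. So the maximum is at most $\max_{\chi\in\{\pm1\}^m}|\sum_{uv}\xi_{uv}\chi_u\chi_v|$. By Hoeffding's lemma its mean is at most $(2\binom m2\ln2^{m+1})^{1/2}\le m^{3/2}$.
\end{proof}

For $K=1$, the next lemma is the planted bipartition bound of~\cite{GHP}, without the logarithm in the range of parameters.

\begin{lemma}\label{lem:planted}
Let $K\ge1$ and $m=\lfloor n/K\rfloor$, and suppose that $\gamma=100(m^{-1/2}+\delta+\eps K)\le1/4$. Finding a $(1+\delta,\eps)$-approximation takes $\Omega(n/\gamma^2)$ adaptive queries and $\Omega(nK/\gamma^2)$ non-adaptive ones.
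\end{lemma}
\begin{proof}
Choose $K$ disjoint groups of size $m$ at random, and independent uniform signs $Z_v$. A pair $uv$ inside a group is positive with probability $1/2+\gamma Z_uZ_v$, independently of the others. All remaining pairs are negative. Splitting the output along the groups, and making the leftover vertices singletons, does not raise its cost. So we consider only clusterings $\sigma$ of this form.

Put $S(\sigma)=\sum_{uv\in\sigma}Z_uZ_v$. By Lemma~\ref{lem:noise}, with probability $0.9$ all such $\sigma$ satisfy
\[
\bigl|\cost(\sigma)-|E|+2\gamma S(\sigma)\bigr|\le10Km^{3/2}.
\]
Clustering by group and sign gives $S\ge Km^2/5$. Also $\OPT\le Km^2/2$ and $n\le2Km$. So with probability at least $1/2$ the output satisfies
\[
2\gamma S(\sigma)\ge Km^2\bigl(2\gamma/5-20m^{-1/2}-\delta/2-4\eps K\bigr)\ge\gamma Km^2/5 .
\]
In that case $\sum_CZ(C)^2\ge Km^2/5$, where $C$ ranges over its clusters inside groups and $Z(C)=\sum_{v\in C}Z_v$.

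For a fixed $\sigma$, on the other hand,
\[
\E\exp\Bigl(\sum_C\frac{Z(C)^2}{4m}\Bigr)\le\prod_C\Bigl(1-\frac{|C|}{2m}\Bigr)^{-1/2}\le e^{K/2},
\]
so the same event has probability at most $e^{-Km/40}$. By Fano's inequality, the transcript carries information at least $Km/80-\ln2=\Omega(n)$ about $Z$, conditionally on the groups.

A new query inside a group contributes at most $\kl(1/2+\gamma,1/2)\le4\gamma^2$, and any other query contributes nothing. So the expected number of queries inside groups is $\Omega(n/\gamma^2)$. A non-adaptive query lands inside a group with probability at most $1/K$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:explicit} and of Theorem~\ref{thm:locallb}(a)]
If $\rho>10^{-4}$, both bounds follow from Lemma~\ref{lem:cliques}. Otherwise Lemma~\ref{lem:planted} with $K=1$ gives $\Omega(\min\{n^2,n/\rho^2\})$, which together with Lemma~\ref{lem:cliques} is the adaptive bound. If $n\rho^2<1$, this is already $\Omega(n^2)$. If $n\rho^2\geq1$, take $K=\lfloor\min\{\rho/\eps,\,n\rho^2\}\rfloor$. Then $\gamma\le400\rho$, and the non-adaptive bound follows.

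A local algorithm with $P$ preprocessing queries and $t$ queries per vertex gives an explicit one with $P+nt$ queries. Letting $n\to\infty$ proves Theorem~\ref{thm:locallb}(a).
\end{proof}

\subsection{Preprocessing}
We now prove Theorem~\ref{thm:locallb}(b), using a construction of Bogdanov, Obata and Trevisan~\cite{BOT}. \emph{There is $\beta\in(0,1)$ such that, for all large $N$, some $8N\times N$ matrix $B$ over $\mathbb F_2$ has three ones per row and $24$ per column, and any $\beta N$ of its rows are linearly independent.}

Consider the system $B\xi=b$. If $b$ is \emph{planted}, that is, the image of a uniform vector, then any $\beta N$ of its bits are independent and uniform. If $b$ is \emph{uniform}, then except with probability $(2/e)^N$ no assignment satisfies $3/4$ of the equations. Take $N=\lfloor c_0/\eps\rfloor$ for a small constant $c_0$. We will show that a local algorithm with few queries would tell the two cases apart while reading few bits of $b$.

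\spara{A weighted instance.}
Create a \emph{hub} for each variable $x$, and two hubs $j,j'$ for each equation $j$. Create a \emph{link} $xj$ whenever $x$ occurs in $j$, and a link $jj'$ for each $j$. Hubs and links together are the $49N$ \emph{nodes}. A pair of nodes is \emph{special} if it consists of a link and one of its two hubs, or of two links with a common hub. Each node is in at most $28$ special pairs.

A \emph{star clustering} $y$ has one cluster per hub and puts every link with one of its hubs. Write $y_e=1$ if the link $e$ is with its equation hub $j$, and $y_e=0$ otherwise. Let $k_x$ count the links placed with $x$, and define
\[
\Pi(y)=\sum_j\Bigl(\sum_{x\in j}y_{xj}-2y_{jj'}-b_j\Bigr)^2+\sum_xk_x(24-k_x).
\]
If the system is satisfiable, then $\Pi(y)=0$ for some $y$. Fix an equation $j(x)$ containing each variable $x$. For any clustering $X$ of the nodes, let $\xi(X)_x=1$ if the link $xj(x)$ is with the hub $j(x)$, and $\xi(X)_x=0$ otherwise. For a star clustering, $\xi(y)$ violates at most $2\Pi(y)$ equations. Indeed, a variable whose links disagree contributes at least $23$ to $\Pi$ and affects $24$ equations, and every other violated equation contributes at least $1$.

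Expanding, $-\Pi(y)$ is a constant plus a sum of coefficients $p_{uv}$ over the special pairs that $y$ keeps together. Here $|p_{uv}|\le23$, and $b_j$ affects only pairs that contain the hub $j$. With $\theta=10^{-7}$, give weight $W_{uv}=\theta(1000+p_{uv})$ to special hub--link pairs and $W_{uv}=\theta p_{uv}$ to special link--link pairs. All other pairs get weight $-1$. Let $\gain(X)$ be the total weight of the pairs that $X$ keeps together. Then $\gain(y)=g-\theta\,\Pi(y)$, where $g$ does not depend on $y$.

\begin{lemma}\label{lem:gadget}
For every clustering $X$ of the nodes, $\xi(X)$ violates at most $24(g-\gain(X))/\theta$ equations.
\end{lemma}
\begin{proof}
If a cluster of $k$ nodes contains a non-special pair, it contains at least $k/60$ of them, while its special pairs weigh at most $14k\cdot1023\theta$. Breaking it into singletons therefore gains at least $\theta k$. Do so for all such clusters.

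Each cluster now has at most one hub, and if it has one, all its links belong to that hub. One at a time, move each link that is in a cluster without a hub to one of its hubs. Each move gains at least $\theta(977-23\cdot26)\ge\theta$.

We end with a star clustering $y$. If $T$ links were affected, then $g-\gain(X)\ge\theta(\Pi(y)+T)$, and $\xi(X)$ differs from $\xi(y)$ in at most $T$ variables. So $\xi(X)$ violates at most $2\Pi(y)+24T$ equations.
\end{proof}

\spara{The graph and the test.}
Replace each node by a \emph{blob} of $m$ vertices that form a positive clique, where $m\to\infty$. A pair between the blobs of $u$ and $v$ is positive with probability $(1+W_{uv})/2$, independently. The vertices are named by a blob name and an index in $[m]$, and blob names are assigned by a uniformly random permutation. Using the blobs as clusters shows that $\OPT\le686Nm^2$.

Choose a random representative in each blob. The labels that the local algorithm gives to the representatives define a clustering $X$ of the nodes. The test picks $10$ random equations and accepts if $\xi(X)$ satisfies all of them. It needs at most $60$ calls. For uniform $b$ it accepts with probability at most $(3/4)^{10}+(2/e)^N\le0.1$.

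Let $b$ be planted. By Lemma~\ref{lem:noise}, with probability $1-o(1)$ every clustering $\sigma$ of the graph has cost $|E|-\sum_{e\in\sigma}\E[2A_e-1]\pm o(m^2)$. Suppose also that the algorithm succeeds. Compare its clustering with the blow-up of a star clustering of gain $g$. Averaging over the representatives, we get
\[
g-\E\gain(X)\le\frac{\delta\,\OPT+\eps n^2}{m^2}+o(1)\le686\,\delta N+2401\,\eps N^2+o(1).
\]
If $\delta_0$ and $c_0$ are small enough, Lemma~\ref{lem:gadget} shows that $\xi(X)$ violates an expected fraction at most $10^{-3}$ of the equations. The test then accepts with probability at least $0.6$.

Let the test read a bit of $b$ only when it needs it. Its behaviour is the same in both cases as long as it has read at most $\beta N$ bits. So it must read more than $\beta N$ bits with probability at least $1/2$.

\spara{Counting the bits read.}
Suppose that a call makes at most $t$ queries, preprocessing included. Call a blob \emph{exposed} if it contains the input of one of the $60$ calls, or if it has taken part in a query between the blobs of a special pair. Apart from the $10$ tested equations, $b_j$ is read only if the hub $j$ is exposed. A query is \emph{fresh} if it exposes a new blob. With $p=\lfloor\beta N/4\rfloor$, reading more than $\beta N$ bits requires at least $p$ fresh queries.

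Fix $b$ and all random choices, except for the names of the blobs that are not exposed at the start. Describe a run by the positions of its first $p$ fresh queries and by the nodes that they expose. This description determines the run up to the last of them. Indeed, any other query lies inside a blob, or joins two exposed blobs, or is negative. The description therefore prescribes the name of each newly exposed node, and each prescription holds with conditional probability at most $1/N$.

A fresh query exposes either one node, with at most $28$ choices, or two, with at most $28\cdot49N$ choices. So $p$ fresh queries occur with probability at most
\[
\binom{60t}p\Bigl(\frac{1372}N\Bigr)^p=\bigl(O(t/N^2)\bigr)^p .
\]
This is at least $1/2$ only if $t=\Omega(N^2)=\Omega(1/\eps^2)$, which proves Theorem~\ref{thm:locallb}(b). \qed

\section{Extensions}\label{sec:ext}
\spara{Estimating the cost.}
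The sample of Section~\ref{sec:local} also yields an estimator, and hence a tolerant tester for clusterability.

\begin{corollary}
For $\eps\le\delta\le1$, the subgraph induced by $\widetilde O(1/(\eps\delta))$ random vertices determines $\OPT$ to within $\delta\,\OPT+\eps n^2$, with probability $2/3$.
\end{corollary}
\begin{proof}
Let $T=(n/s)^2\,\OPT(G_X)$. Let $U\ge T$ be $(n/s)^2$ times the cost on $G_X$ of a fixed optimal clustering of $G$. Put $\Delta=\delta\,\OPT+\eps n^2$. We have $\E U=(1-1/s)\OPT$, and Proposition~\ref{prop:ext} gives $\E T\ge\OPT-\Delta$. So $\E|U-T|\le\Delta$.

Disjoint pairs of indices contribute independently to $U$, so $\Var U\le2n^2\,\OPT/s\le\Delta^2$. Altogether $\E|T-\OPT|\le3\Delta$. Divide $\delta$ and $\eps$ by $9$ and use Markov's inequality.
\end{proof}

\spara{Non-binary similarities.}
Section~\ref{sec:local} and Appendix~\ref{app} use only that $A(u,v)\in[0,1]$, once neighbours are counted with weight $A$. So Theorem~\ref{thm:local} holds for real similarities as well, given an offline algorithm for such instances in part (b). The constant factor that~\cite{BGK} loses by rounding the input is avoided.

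\section{Concluding remarks}
The number of queries needed for explicit clustering, and the number needed per vertex for local clustering, are now known up to constant factors. We have not determined the cost of preprocessing to the same precision. For small fixed $\delta$ our bounds differ by logarithmic factors, and when $\delta$ tends to zero with $\eps$ they can differ polynomially. The bound $\Omega(1/\eps^2)$ also says nothing about ratio $3$. Finally, the algorithm of Proposition~\ref{prop:refine} comes from the minimax theorem, and it would be good to have a direct one for small $n$.

\appendix
\section{Proof of Lemma~\ref{lem:unif}}\label{app}
We bound an offset Rademacher average~\cite{LRS} by chaining on square roots, in the spirit of~\cite{SST}. Let $\Lambda=\ln(3s(s+1))$ and $J=\lceil\log_2s\rceil$, and let $\zeta_1,\dots,\zeta_s$ be independent uniform signs.

\begin{lemma}\label{lem:chain}
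Fix $v_1,\dots,v_s\in V$, a set $U$ of at most $3s$ vertices, and $\kappa>0$. With $w$ ranging over the probability measures on $U\times\{0,\dots,s\}$,
\[
\E\sup_w\sum_{i=1}^s(\zeta_i-\kappa)\varphi_w(v_i)\le32\Lambda^2(J+1)^2/\kappa .
\]
\end{lemma}
\begin{proof}
Fix $w$ and write $\varphi_i=\varphi_w(v_i)$. For $0\le j\le J$, let $\theta_j=\sqrt{\Lambda/2^j}$, and let $w^j$ be the empirical measure of $2^j$ draws from $w$. The Chernoff--Hoeffding bound and the inequality $\kl(a,b)\ge(\sqrt a-\sqrt b)^2$ show that
\[
\Bigl|\sqrt{\ell_{w^j}(v_i,c)}-\sqrt{\ell_w(v_i,c)}\Bigr|\le\theta_j
\]
fails with probability at most $2e^{-\Lambda}$. There are $s(s+1)$ pairs $(i,c)$, so we can fix $w^j$ for which it holds for all of them. Minimizing over $c$ gives the same bound with $\varphi$ in place of $\ell$. Put
\[
\psi^j_i=\Bigl(\sqrt{\varphi_{w^j}(v_i)}-\theta_j\Bigr)_+^2 .
\]
Then $\psi^0=0$ and $0\le\varphi_i-\psi^j_i\le4\theta_j\sqrt{\varphi_i}$. So the increments $\Delta^j=\psi^j-\psi^{j-1}$ satisfy $\|\Delta^j\|_2^2\le32\Lambda2^{-j}\sum_i\varphi_i$. As $w$ varies, $\Delta^j$ takes at most $\exp(2^{j+1}\Lambda)$ values, since it is determined by $2^j+2^{j-1}$ labelled vertices.

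Let $\kappa'=\kappa/(J+1)$ and $t_j=\kappa'2^j/(16\Lambda)$. Then
\[
\sum_i(\zeta_i-\kappa)\varphi_i\le\sum_{j=1}^J\Bigl(\sum_i\zeta_i\Delta^j_i-\frac{t_j}2\|\Delta^j\|_2^2\Bigr)+\sum_i\bigl(4\theta_J\sqrt{\varphi_i}-\kappa'\varphi_i\bigr).
\]
The last sum is at most $4s\theta_J^2/\kappa'\le4\Lambda/\kappa'$. For any fixed vector $\Delta$ we have $\E\exp(t\sum_i\zeta_i\Delta_i-t^2\|\Delta\|_2^2/2)\le1$. So the expected supremum of the $j$th term is at most $2^{j+1}\Lambda/t_j=32\Lambda^2/\kappa'$. Adding the $J+1$ bounds proves the lemma.
\end{proof}

To prove Lemma~\ref{lem:unif}, draw further independent uniform vertices $x'_1,\dots,x'_s$. Let $w$ range over the larger class of measures supported on labelled copies of all the $x_i$, $x_i'$ and $y_i$. By Jensen's inequality, the quantity to be bounded is at most
\[
\frac1s\,\E\sup_w\sum_i\Bigl[\Bigl(1+\frac\lambda2\Bigr)\bigl(\varphi_w(x_i')-\varphi_w(x_i)\bigr)-\frac\lambda2\bigl(\varphi_w(x_i')+\varphi_w(x_i)\bigr)\Bigr].
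\]
Exchanging $x_i$ and $x'_i$ changes neither the class nor the joint law. We may therefore multiply the $i$th difference by $\zeta_i$. Separate the terms in $x'_i$ from those in $x_i$, condition on all the vertices, and apply Lemma~\ref{lem:chain} to each part with $\kappa=\lambda/(2+\lambda)$. The result is $O(\ln^4s/(\lambda s))$, which is at most $\eta$ by the choice of $s$. \qed

\end{document}
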